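# Which classical stable laws are freely infinitely divisible?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nondegenerate classical stable law of index $\alpha$ is freely infinitely divisible if and only if either $\alpha\ge1$, or the law is one-sided and $\alpha\ge 1/2$. In all these cases it is freely selfdecomposable. The proof uses a mixture with a complex-valued random scale.

## 1. Introduction

A probability measure $\mu$ on $\mathbb R$ is *freely infinitely divisible* (FID) if it has an $n$-th root under free additive convolution $\boxplus$ for every $n$. It is *freely selfdecomposable* (FSD) if for every $c\in(0,1)$ there is a probability measure $\mu_c$ with $\mu=D_c\mu\boxplus\mu_c$, where $D_c$ is dilation by $c$. Every FSD law is FID [BT].

### Previous results

Belinschi, Bożejko, Lehner and Speicher [BBLS] proved that the normal law is FID. Hasebe, Sakuma and Thorbjørnsen [HST] proved that it is FSD, and Hasebe and Ueda [HU] studied its free Lévy measure.

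The theorem of [BBLS] led to the question, stated in [H14], of which classically infinitely divisible laws are FID. Several families with explicit densities have since been treated [BH, H14, H16]. For the stable laws, the positive results known to me cover only three types:

- the normal law, which is FSD;
- the Cauchy law, which is also freely stable and hence FSD;
- the one-sided $1/2$-stable law, which is FID because it is an inverse gamma law [H14, Corollary 1.3].

These are the three stable types with elementary densities. The proofs in [BBLS, H14] rest on first-order differential equations for the Cauchy transform, which are not available for general $\alpha$. The reverse problem, classical infinite divisibility of free stable laws, was studied in [HSW].

### The new result

Call a stable law *one-sided* if its support is a half-line.

**Theorem.** *Let $\mu$ be a nondegenerate classical stable law of index $\alpha\in(0,2]$, with arbitrary skewness, scale and location. The following are equivalent.*

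1. *$\mu$ is freely infinitely divisible.*
2. *$\mu$ is freely selfdecomposable.*
3. *Either $1\le\alpha\le2$, or $\frac12\le\alpha<1$ and $\mu$ is one-sided.*

To my knowledge, free infinite divisibility is new for every law in (3) other than the three types above. Free selfdecomposability is new for all but the normal and Cauchy laws. The negative result for one-sided laws with $\alpha<1/2$ is also new. The negative result for two-sided laws with $\alpha<1$ is an easy instance of the known analyticity of FID densities [BB], and we include a short proof.

FSD laws are unimodal [HT]. So for each law in (3), the powers $\mu^{\boxplus t}$ exist and are unimodal for all $t>0$.

### Method

Arizmendi and Hasebe [AH] prove free infinite divisibility of scale mixtures of Boolean stable laws in the following way. They write the analytically continued Cauchy transform as an expectation over a random scale. At each point, all the averaged terms lie in one half-plane, so their expectation does too. The asymmetry parameter acts by a rotation, and the transform can be inverted separately on the two sides of an invariant ray.

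Our proof has a similar structure. Classical stable laws are not among the mixtures covered by their theorem, whose densities are unbounded at $0$. Our random scale is complex, with a law that depends on the point. Lemma 1 constructs such a scale and confines it to a sector. Section 3 uses it to invert the transforms, and Sections 4 and 5 prove the theorem.

### Standard facts

Write $G_\mu(z)=\int (z-x)^{-1}\mu(dx)$ for $z\in\mathbb C^+$. Let $K_\mu$ be the inverse of $G_\mu$, defined nontangentially near $0$ in $\mathbb C^-$, and put $C_\mu(u)=uK_\mu(u)-1$.

**(F1)** [BV] If $\mu$ is FID, then $K_\mu$ extends holomorphically to $\mathbb C^-$ as
$$K_\mu(u)=\frac1u+c+\int\frac{u+x}{1-xu}\,\sigma(dx),$$
with $c$ real and $\sigma$ a finite positive measure. Consequently $K_\mu(G_\mu(z))=z$ on $\mathbb C^+$, and
$$t\,\operatorname{Im}K_\mu(-it)=1-\int\frac{t^2(1+x^2)}{1+t^2x^2}\,\sigma(dx)$$
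is nonincreasing in $t>0$.

**(F2)** [HST, Theorem 2.7] A law $\mu$ is FSD if and only if $C_\mu$ extends holomorphically to $\mathbb C^-$ with $\operatorname{Im}C_\mu'\le0$.

**(F3)** [BT] The FSD class is weakly closed. Both the FID and FSD classes are invariant under affine maps.

**(F4)** [Z] Every nondegenerate stable law with $\alpha\ne1$ is an affine image of a law $\mathbf n_{\alpha,\rho}$ defined by
$$\int e^{-itx}\,\mathbf n_{\alpha,\rho}(dx)=\exp\big(-t^\alpha e^{i\pi\alpha(\rho-1/2)}\big),\qquad t>0.$$
Here $\rho\in[0,1]$ if $\alpha<1$, and $\rho\in[1-1/\alpha,1/\alpha]$ if $\alpha>1$. The one-sided cases are $\alpha<1$ with $\rho\in\{0,1\}$. They are the laws of $-S$ and $S$ respectively, where $\mathbb Ee^{-sS}=e^{-s^\alpha}$.

## 2. A mixture with a complex scale

In Sections 2 and 3, fix $\gamma>1$ and put
$$\gamma'=\frac{\gamma}{\gamma-1},\qquad \theta_*=\min\Big(\pi,\frac{2\pi}\gamma\Big),\qquad \Delta=\{(b,\theta):0<b<\theta<\theta_*\}.$$
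For $a>0$ define the entire function
$$Z_a(w)=\int_0^\infty t^{a-1}e^{-wt-t^\gamma}\,dt .$$
Differentiation and integration by parts give
$$Z_a'=-Z_{a+1},\qquad aZ_a=wZ_{a+1}+\gamma Z_{a+\gamma}.\tag{1}$$

### The phase

Let $w=re^{-i\theta}$ with $r>0$, and let $(b,\theta)\in\Delta$. For $\tau=\xi+i\eta$ put
$$\psi(\tau)=a(\tau-ib)-we^\tau-e^{\gamma\tau}.$$
Then $\int_{\mathbb R}e^{\psi}\,d\xi=e^{-iab}Z_a(w)$. The phase of $e^\psi$ is the harmonic function
$$\chi(\xi,\eta)=\operatorname{Im}\psi=a(\eta-b)+re^\xi\sin(\theta-\eta)-e^{\gamma\xi}\sin\gamma\eta .$$

For $0<\eta\le b$ let $R(\eta)=\sup_\xi\chi(\xi,\eta)$. In this range $\sin(\theta-\eta)>0$ and $\gamma\eta<2\pi$, so there are two cases.

If $\eta\ge\pi/\gamma$, then $\chi(\cdot,\eta)$ increases strictly from $a(\eta-b)$ to $R(\eta)=+\infty$.

If $\eta<\pi/\gamma$, then $\chi(\cdot,\eta)$ increases strictly from $a(\eta-b)$ to a nondegenerate maximum at a point $m(\eta)$, and then decreases strictly to $-\infty$. With $\kappa=(\gamma-1)\gamma^{-\gamma'}$,
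$$e^{(\gamma-1)m(\eta)}=\frac{r\sin(\theta-\eta)}{\gamma\sin\gamma\eta},\qquad R(\eta)=a(\eta-b)+\kappa\, r^{\gamma'}\frac{\sin^{\gamma'}(\theta-\eta)}{\sin^{\gamma'-1}(\gamma\eta)}.\tag{2}$$

Thus $R:(0,b]\to(-\infty,\infty]$ is continuous, and both $R(\eta)$ and $m(\eta)$ tend to $+\infty$ as $\eta\downarrow0$. Moreover, $R$ is strictly convex where it is finite. Indeed, at $(m(\eta),\eta)$ we have $\chi_{\eta\eta}=-\chi_{\xi\xi}>0$, so
$$R''=\chi_{\eta\eta}-\chi_{\xi\eta}^2/\chi_{\xi\xi}>0 .$$
Hence
$$H=\min_{0<\eta\le b}R(\eta)$$
is attained at a unique point $\eta_0$, and $\eta_0<\pi/\gamma$. The function $R$ decreases on $(0,\eta_0]$ and is nondecreasing on $[\eta_0,b]$. By (2), $H$ is continuous in $(a,r,b,\theta)$.

**Definition.** A triple $(a,w,b)$ as above is *admissible* if $e^{-iab}Z_a(w)$ is real and $0\le H\le\pi$.

Admissibility passes to limits, provided the limit still satisfies $a>0$, $0<r<\infty$ and $(b,\theta)\in\Delta$.

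**Lemma 1.** *Let $(a,w,b)$ be admissible. Then $0<H<\pi$ and $e^{-iab}Z_a(w)>0$. There is a complex random variable $T$ with $0<\arg T<b$ such that*
$$\operatorname{Im}\frac{wZ_a'(w)}{Z_a(w)}=-\mathbb E\operatorname{Im}(wT)>0,\qquad \operatorname{Im}\frac{\partial_aZ_a(w)}{Z_a(w)}=\mathbb E\arg T\in(0,b).\tag{3}$$

*Proof.* We deform the real axis into a curve in the strip $0<\eta<b$ along which $e^\psi d\tau$ is a positive measure.

For $f(\tau)\in\{1,e^\tau,\tau\}$, let $I_f$ be the entire primitive of $fe^\psi$ that vanishes at $-\infty$. Then
$$\begin{aligned} I_f&\to0 &&\text{as }\xi\to-\infty,\text{ uniformly for }0\le\eta\le b,\\ I_f&\to\textstyle\int_{\mathbb R}fe^\psi\, d\xi&&\text{as }\xi\to+\infty\text{ and }\eta\to0.\end{aligned}\tag{4}$$
The three limiting integrals are $e^{-iab}$ times $Z_a(w)$, $-Z_a'(w)$ and $\partial_aZ_a(w)$, respectively.

Put $U=\operatorname{Im}I_1$. By admissibility, $U\to0$ in both limits in (4). Also,
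$$U_\xi=|e^\psi|\sin\chi,\qquad U_\eta=|e^\psi|\cos\chi.\tag{5}$$

*Step 1: the sign of $U$ on four arcs.* Let $c\in\{0,\pi\}$ and suppose $R(\eta)\ge c$. Denote by $\xi_c^-(\eta)$ and $\xi_c^+(\eta)$ the solutions of $\chi(\xi,\eta)=c$ on the increasing and decreasing branches. The first exists unless $c=0$ and $\eta=b$. The second exists when $\eta<\pi/\gamma$.

These functions are continuous. They are smooth where $R>c$, and they coincide at the at most two points where $R=c$. By (5), $U$ increases strictly with $\eta$ along the graphs of $\xi_0^\pm$, and decreases strictly along the graphs of $\xi_\pi^\pm$. We obtain four sign statements.

- **(a)** $U<0$ on the graph of $\xi_0^-$. Indeed, $\chi(\xi,b)>0$ for all sufficiently negative $\xi$. So $\xi_0^-\to-\infty$, and hence $U\to0$, as $\eta\uparrow b$.
- **(b)** $U>0$ on the graph of $\xi_0^+$. Indeed, $\xi_0^+\ge m\to+\infty$, and hence $U\to0$, as $\eta\downarrow0$.
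- **(c)** $U<0$ on the graph of $\xi_\pi^+$ over $\{\eta\le\eta_0:R(\eta)\ge\pi\}$. This set is an interval with left endpoint $0$, where again $U\to0$.
- **(d)** $U>0$ on the graph of $\xi_\pi^-$ over $\{\eta\ge\eta_0:R(\eta)\ge\pi\}$. If nonempty, this set is an interval with right endpoint $b$. We have $0<\chi(\xi,b)<\pi$ for $\xi<\xi_\pi^-(b)$, so (4) and (5) give $U(\xi_\pi^-(b),b)>0$. Along the graph, $U$ grows as $\eta$ decreases.

If $H=0$, then $\eta_0<b$ because $R(b)>0$, and the arcs (a) and (b) meet at height $\eta_0$. If $H=\pi$, the arcs (c) and (d) meet there. Both are impossible, so $0<H<\pi$.

*Step 2: the curve.* For $0<\eta<b$ define the interval
$$J_\eta=\begin{cases}(\xi_0^-,\xi_0^+)&\text{if }R(\eta)<\pi,\\ (\xi_\pi^+,\xi_0^+)&\text{if }R(\eta)\ge\pi\text{ and }\eta<\eta_0,\\ (\xi_0^-,\xi_\pi^-)&\text{if }R(\eta)\ge\pi\text{ and }\eta>\eta_0.\end{cases}$$
On $J_\eta$ we have $0<\chi<\pi$, so $U_\xi>0$. By Step 1, $U$ is negative at the left endpoint and positive at the right endpoint. It therefore has a unique zero $\xi(\eta)\in J_\eta$.

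Let $\Omega=\{(\xi,\eta):0<\eta<b,\ \xi\in J_\eta\}$. A point of the strip lies in $\Omega$ exactly when $0<\chi<\pi$ and at least one of the following holds:
$$R(\eta)<\pi;\qquad \eta<\eta_0\ \text{ and }\ \chi_\xi<0;\qquad \eta>\eta_0\ \text{ and }\ \chi_\xi>0.$$
So $\Omega$ is open. By the implicit function theorem, $\xi(\eta)$ is smooth and $\xi'=-\cot\chi$.

As $\eta\downarrow0$ we have $\xi(\eta)>\xi_\pi^+(\eta)\to+\infty$.

For the other end, take any $\xi_1$ so negative that $0<\chi(\cdot,b)<\pi$ and $\chi_\xi(\cdot,b)>0$ on $(-\infty,\xi_1]$. Then $U(\xi_1,b)>0$. For $\eta$ near $b$, either $\eta>\eta_0$, or $\eta_0=b$ and $R(\eta)<\pi$. In both cases $(\xi_1,\eta)\in\Omega$ and $U(\xi_1,\eta)>0$, so $\xi(\eta)<\xi_1$. Thus $\xi(\eta)\to-\infty$ as $\eta\uparrow b$.

*Step 3: the mixture.* Along $\tau(\eta)=\xi(\eta)+i\eta$,
$$e^\psi d\tau=|e^\psi|e^{i\chi}(i-\cot\chi)\,d\eta=-\frac{|e^\psi|}{\sin\chi}\,d\eta .$$
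By (4), for each of our three functions $f$,
$$\int_{\mathbb R}fe^\psi \,d\xi=\int_0^bf(\tau(\eta))\,\frac{|e^\psi|}{\sin\chi}\,d\eta,$$
where the right side is an improper integral.

Taking $f=1$ gives $e^{-iab}Z_a(w)>0$. Normalize $|e^\psi|\,d\eta/\sin\chi$ to a probability measure on $(0,b)$, and put $T=e^{\tau(\eta)}$. Then $\arg T=\eta\in(0,b)$ and $\arg(wT)=\eta-\theta\in(-\pi,0)$. The choices $f=e^\tau$ and $f=\tau$ give (3). Both expectations converge absolutely, since their integrands have constant sign. ∎

## 3. Conformal mapping properties

Let $\mathcal D_a$ be the set of points $w=re^{-i\theta}$, with $r>0$ and $0<\theta<\theta_*$, such that
$$Z_a\ne0\quad\text{and}\quad\arg Z_a<a\theta\qquad\text{on the segment }[0,w].$$
Here the argument is continued along the segment from $\arg Z_a(0)=0$. The set $\{(a,w):w\in\mathcal D_a\}$ is open. On it, $\log Z_a(w)$ is smooth, and holomorphic in $w$. Put
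$$b_a(w)=\frac1a\arg Z_a(w).$$

**Lemma 2.**

(i) *For $w\in\mathcal D_a$, the triple $(a,w,b_a(w))$ is admissible and $\partial_rb_a>0$. There is a constant $M=M(a,\gamma)$ such that*
$$r\,\min\{\sin\theta,\ \sin(\theta-b_a(w))\}\le M.\tag{6}$$

(ii) *The map $w\mapsto(b_a(w),\theta)$ is a diffeomorphism of $\mathcal D_a$ onto $\Delta$.*

(iii) *If $w\in\mathcal D_a$, then $w\in\mathcal D_s$ for all $s\ge a$. For $a\le s<s'$,*
$$0<\arg Z_{s'}(w)-\arg Z_s(w)<(s'-s)\,b_a(w).\tag{7}$$

*Proof.* (i) Fix $\theta$. The corresponding ray meets $\mathcal D_a$ in an interval $0<r<r_*$, where $0<r_*\le\infty$. Write $b=b_a(w)$.

We first check admissibility for small $r$. By Jensen's inequality and (1),
$$c:=\frac{Z_{a+1}(0)}{Z_a(0)}<\Big(\frac{Z_{a+\gamma}(0)}{Z_a(0)}\Big)^{1/\gamma}=\Big(\frac a\gamma\Big)^{1/\gamma}=:t_0 .$$
As $r\to0$ we have $ab=cr\sin\theta+O(r^2)$, so $0<b<\theta$. Since $\sin\gamma\eta\le\gamma\eta$, uniformly for $0<\eta\le b$,
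$$R(\eta)\ge\chi(\log t_0,\eta)\ge-ab+rt_0\sin(\theta-\eta)=(t_0-c)\,r\sin\theta+O(r^2)>0 .$$
Also $H\le R(b)=O(r)$ by (2). So the triple is admissible for small $r$.

As long as it stays admissible, (3) gives $\partial_rb>0$. Suppose it is admissible on $(0,r_1)$, where $r_1<r_*$. At $r_1$ we then have $0<b<\theta$, so the triple is admissible there as a limit. Lemma 1 gives $0<H<\pi$ at $r_1$, so admissibility persists beyond $r_1$. It therefore holds on all of $(0,r_*)$.

Finally, $R(\eta_0)<\pi$ and (2) give $\kappa\,(r\sin(\theta-\eta_0))^{\gamma'}\le(1+a)\pi$. Concavity of the sine on $[0,\pi]$ yields (6).

(ii) By (i), it suffices to show that $b\uparrow\theta$ as $r\uparrow r_*$. Suppose the limit is smaller than $\theta$. Then $r_*<\infty$ by (6), and the limiting triple is admissible. By Lemma 1, $Z_a(r_*e^{-i\theta})\ne0$. Hence $r_*e^{-i\theta}\in\mathcal D_a$, a contradiction.

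(iii) Let $[a,a^*)$ be the maximal interval of values $s\geq a$ for which $w\in\mathcal D_s$. For such $s$ and any $w'\in(0,w]$, (i) and (3) give
$$0<\partial_s\big(s\,b_s(w')\big)<b_s(w').$$
So $s\,b_s(w')$ increases with $s$, while $b_s(w')$ decreases.

Suppose $a^*<\infty$. Then $b_s(w')$ has a limit $b^*(w')\in(0,\theta)$ as $s\uparrow a^*$, and the triple $(a^*,w',b^*(w'))$ is admissible. By Lemma 1, $Z_{a^*}$ has no zero on $[0,w]$. By continuity, its argument at $w'$ is $a^*b^*(w')<a^*\theta$. Thus $w\in\mathcal D_{a^*}$, a contradiction.

So $a^*=\infty$. Integrating $0<\partial_s\arg Z_s(w)<b_s(w)\le b_a(w)$ gives (7). ∎

The next lemma describes the behaviour at the three sides of the triangle $\Delta$.

**Lemma 3.** *Let $w_n=r_ne^{-i\theta_n}\in\mathcal D_a$, and suppose that $(b_a(w_n),\theta_n)\to(b,\theta)$.*

(i) *If $b=0<\theta<\theta_*$, then $r_n\to0$.*

(ii) *If $0<b=\theta<\pi/\gamma$, then $r_n\to\infty$ and $Z_a(w_n)\to0$.*

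(iii) *If $\gamma\le2$, $\theta=\pi$ and $b>0$, then $r_n\to\infty$ and $|Z_a(w_n)|\to\infty$.*

*Proof.* (i) For any small $r_0>0$ we have $b_a(r_0e^{-i\theta_n})\to b_a(r_0e^{-i\theta})>0$. Since $b_a$ increases with $r$, eventually $r_n<r_0$.

(ii) Suppose $r_n$ is bounded along a subsequence. Passing to the limit in $R(\eta)>0$ and using (2), we obtain
$$a(\theta-\eta)\le \text{const}\cdot(\theta-\eta)^{\gamma'}\qquad(\theta/2<\eta<\theta).$$
This fails near $\theta$ because $\gamma'>1$. So $r_n\to\infty$.

For large $n$ we may rotate the contour defining $Z_a(w_n)$ to the ray $\arg t=\theta_n/2<\pi/(2\gamma)$. This gives
$$|Z_a(w_n)|\le\Gamma(a)\,\big(r_n\cos(\theta_n/2)\big)^{-a}\to0.$$

(iii) Drop the index $n$. Put $\varepsilon=\pi-\theta_n\to0$ and $N=r^{\gamma'}$, so that $\sin(\theta_n-\eta)=\sin(\varepsilon+\eta)$.

By (2), the inequality $R(\varepsilon)>0$ bounds $N\varepsilon$ below by a positive constant. Hence $r\to\infty$.

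Since $\eta_0<\pi/\gamma<\pi$, there is a constant $c>0$ such that $\sin(\varepsilon+\eta_0)\ge c(\varepsilon+\eta_0)$ for large $n$. Also $\sin\gamma\eta_0\le\gamma(\varepsilon+\eta_0)$. So $R(\eta_0)<\pi$ and (2) show that $N(\varepsilon+\eta_0)$ is bounded. In particular,
$$\lambda=N(e^{i\varepsilon}-1)$$
is bounded, and $\operatorname{Re}\lambda\le0$.

We have $-w=re^{i\varepsilon}$. The substitution $t=r^{\gamma'-1}s$ gives
$$\frac{Z_a(w)}{Z_a(-r)}=\int_0^\infty e^{\lambda s}\,\nu_N(ds),$$
where $\nu_N$ is the probability measure proportional to $s^{a-1}e^{N(s-s^\gamma)}ds$. As $N\to\infty$, it converges weakly to the point mass at the unique maximizer $s_0$ of $s-s^\gamma$.

The functions $e^{\lambda s}$ are uniformly bounded and uniformly Lipschitz on $[0,\infty)$. So the ratio equals $e^{\lambda s_0}+o(1)$, which stays away from $0$. Since $Z_a(-r)\to\infty$, the claim follows. ∎

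Lemma 2(ii) and Lemma 3(ii) show in particular that
$$\{re^{-i\theta}:r>0,\ 0<\theta<\pi/\gamma\}\subset\mathcal D_a.\tag{8}$$

Put $P_a(w)=w^aZ_a(w)$, with the principal power. On $\mathcal D_a$,
$$\operatorname{Im}\log Z_a=ab_a,\qquad \operatorname{Im}\log P_a=-a(\theta-b_a).$$
Since $\partial_rb_a>0$, both logarithms have nonvanishing complex derivative. By Lemma 2(ii), for $0<\beta<\theta_*$ each of the sets
$$A_\beta=\{w\in\mathcal D_a:b_a=\beta\},\qquad B_\beta=\{w\in\mathcal D_a:\theta-b_a=\beta\}$$
is a single smooth arc, parametrized by $\theta\in(\beta,\theta_*)$. It follows that
$$|Z_a|\text{ is strictly monotone on }A_\beta,\qquad |P_a|\text{ is strictly monotone on }B_\beta.\tag{9}$$

**Proposition 4.** *Let $1<\gamma\le2$.*

(A) *$\log Z_a$ maps $\{w\in\mathcal D_a:b_a(w)<\pi/\gamma\}$ biholomorphically onto the strip $\{0<\operatorname{Im}\zeta<a\pi/\gamma\}$.*

(B) *$\log P_a$ maps $\mathcal D_a$ biholomorphically onto the strip $\{-a\pi<\operatorname{Im}\zeta<0\}$.*

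*Proof.* Here $\theta_*=\pi$. By Lemma 3(ii) and (iii), $|Z_a|$ runs from $0$ to $\infty$ along $A_\beta$ when $\beta<\pi/\gamma$. By Lemma 3(i) and (iii), $|P_a|$ runs from $0$ to $\infty$ along every $B_\beta$. By (9), each arc is mapped bijectively onto the corresponding horizontal line. ∎

## 4. Free selfdecomposability

We prove that condition 3 of the theorem implies condition 2. Put
$$g(x)=\int_0^\infty e^{-xs-s^\alpha}\,ds,\qquad x\ge0.$$
For $\mu=\mathbf n_{\alpha,\rho}$ with $0<\rho<1$,
$$G_\mu(e^{i\pi\rho}x)=e^{-i\pi\rho}g(x),\qquad x>0.\tag{10}$$
To see this, let $\omega=e^{i\pi(\rho-1/2)}$. The identity $(z-y)^{-1}=-i\int_0^\infty e^{i(z-y)t}dt$ and (F4) show that the left side equals
$$-i\int_0^\infty e^{-x\omega t-(\omega t)^\alpha}\,dt.$$
Both $|\arg\omega|$ and $\alpha|\arg\omega|$ are less than $\pi/2$, so the ray $s=\omega t$ can be rotated to the positive axis. This gives (10).

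### The case $1<\alpha\le2$

Let $\mu=\mathbf n_{\alpha,\rho}$. Take $\gamma=\alpha$ and $a=1$, so that $g=Z_1$. Put
$$\mathcal E=\{w\in\mathcal D_1:b_1(w)<\pi/\alpha\}.$$
By Proposition 4(A), $Z_1|_{\mathcal E}$ has a holomorphic inverse $W$ on the sector $0<\arg v<\pi/\alpha$. We extend $W$ across the positive axis.

If $w\in\mathbb C^-$ is close enough to a given real point $x$, then $Z_1\ne0$ and $|\arg Z_1|<\pi/\alpha$ on $[0,w]$. Hence $w\in\mathcal E$: use the definition of $\mathcal D_1$ if $\theta\ge\pi/\alpha$, and (8) otherwise.

Now $Z_1:\mathbb R\to(0,\infty)$ is a bijection with negative derivative. Its local holomorphic inverse at $Z_1(x)$ therefore sends nearby points of $\mathbb C^+$ into $\mathcal E$, and so agrees with $W$ at those points. By Schwarz reflection, $W$ extends holomorphically to $|\arg v|<\pi/\alpha$, with
$$Z_1(W(v))=v,\qquad W(Z_1(x))=x\quad(x\in\mathbb R).$$

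Since $\rho\le1/\alpha$ and $1-\rho\le1/\alpha$, the function
$$K(u)=e^{i\pi\rho}\,W(e^{i\pi\rho}u)$$
is holomorphic on $\mathbb C^-$. By (10), $K(G_\mu(z))=z$ on a ray, hence on all of $\mathbb C^+$. So $K$ extends $K_\mu$.

Write $w=W(e^{i\pi\rho}u)$. By (1),
$$C_\mu'(u)=e^{i\pi\rho}\Big(w-\frac{Z_1(w)}{Z_2(w)}\Big)=-\alpha\, e^{i\pi\rho}\,\frac{Z_{1+\alpha}(w)}{Z_2(w)} .$$
If $w$ is real, the last ratio is positive. Otherwise $w$ or $\bar w$ lies in $\mathcal E$, and we apply (7) with $s=2$ and $s'=1+\alpha$. In all cases,
$$\Big|\arg\frac{Z_{1+\alpha}(w)}{Z_2(w)}\Big|<(\alpha-1)\frac\pi\alpha\le\pi\min(\rho,1-\rho).$$
Thus $-C_\mu'(u)$ has argument in $(0,\pi)$. By (F2), $\mu$ is FSD.

### The case $\alpha=1$

A $1$-stable law has no Gaussian part, and its Lévy density is $c_\pm|x|^{-2}$ on the two half-lines. Replace this density by $c_\pm|x|^{-1-\alpha}$, keeping the drift and the truncation function fixed.

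The resulting $\alpha$-stable laws converge weakly to the given law as $\alpha\downarrow1$, by dominated convergence in the Lévy–Khintchine formula. They are FSD by the preceding case, so the limit is FSD by (F3).

### The one-sided case $1/2\le\alpha<1$

Let $\mu=\mathbf n_{\alpha,0}$, the law of $-S$, and take $\gamma=a=1/\alpha$. For $z>0$ we have $G_\mu(z)=\mathbb E(z+S)^{-1}=g(z)$. Substitute $s=t^\gamma/z$, as in Zolotarev's duality between the indices $\alpha$ and $1/\alpha$ [Z]. After analytic continuation, this gives
$$G_\mu(z)=\gamma P_\gamma(z^{-\alpha}),\qquad z\in\mathbb C^+.\tag{11}$$
Formula (11) holds for every $0<\alpha<1$.

Now assume $\alpha\ge1/2$, so that $\gamma\le2$. By Proposition 4(B), there is a holomorphic map $W:\mathbb C^-\to\mathcal D_\gamma$ with
$$\log P_\gamma(W(u))=\log(u/\gamma),$$
where the right side is the principal logarithm.

For $z\in\mathbb C^+$, the point $z^{-\alpha}$ lies in $\mathcal D_\gamma$ by (8), and $\operatorname{Im}\log P_\gamma\in(-\pi,0)$ there. So (11) gives $W(G_\mu(z))=z^{-\alpha}$. Hence $W(u)^{-\gamma}$ extends $K_\mu$ to $\mathbb C^-$.

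Write $w=W(u)=re^{-i\theta}$. Then
$$u=\gamma w^\gamma Z_\gamma(w),\qquad C_\mu(u)=\gamma Z_\gamma(w)-1 .$$
By (1), $du/dw=\gamma^2w^{\gamma-1}Z_{2\gamma}(w)$. Therefore
$$-C_\mu'(u)=\frac1\gamma\,w^{1-\gamma}\,\frac{Z_{\gamma+1}(w)}{Z_{2\gamma}(w)} .$$
By (7),
$$0<\arg Z_{2\gamma}(w)-\arg Z_{\gamma+1}(w)<(\gamma-1)\,b_\gamma(w)<(\gamma-1)\theta .$$
Since $\arg w^{1-\gamma}=(\gamma-1)\theta<\pi$, the argument of $-C_\mu'(u)$ lies in $(0,\pi)$. By (F2), $\mu$ is FSD.

## 5. The remaining laws are not FID

### One-sided laws with $\alpha<1/2$

Let $\mu=\mathbf n_{\alpha,0}$ and $\gamma=a=1/\alpha>2$. Now $\theta_*=2\pi/\gamma<\pi$. Consider the arc $B_\beta$ with $\beta=\pi/(2\gamma)$. On it,
$$\gamma P_\gamma(w)=-it\quad\text{with }t>0 .$$
By (9) and Lemma 3(i), $t$ increases strictly from $0$ as $\theta$ runs over $(\beta,\theta_*)$.

On this arc $\sin(\theta-b_\gamma)=\sin\beta$, and $\sin\theta$ is bounded away from $0$ because $\theta_*<\pi$. So (6) shows that the arc is bounded. Hence $t$ has a finite limit $t_*$ as $\theta\uparrow\theta_*$.

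Parametrize the arc as $w(t)$, $0<t<t_*$. This parametrization is real-analytic because $P_\gamma'\ne0$. Put
$$z(t)=w(t)^{-\gamma}=r^{-\gamma}e^{i\gamma\theta}.$$
While $\gamma\theta<\pi$, we have $z(t)\in\mathbb C^+$, and $G_\mu(z(t))=-it$ by (11).

Suppose that $\mu$ is FID. By (F1), $K_\mu(-it)=z(t)$ for small $t$, and hence by analyticity for all $t<t_*$. Thus $\operatorname{Im}K_\mu(-it)<0$ when $\pi<\gamma\theta<2\pi$. But $\gamma\theta\to2\pi$ as $t\uparrow t_*$, so continuity gives $\operatorname{Im}K_\mu(-it_*)=0$. This contradicts the fact that $t\operatorname{Im}K_\mu(-it)$ is nonincreasing.

### Two-sided laws with $\alpha<1$

Let $\mu=\mathbf n_{\alpha,\rho}$ with $0<\rho<1$. The function $g$ is smooth on $[0,\infty)$, with
$$g^{(n)}(0)=\frac{(-1)^n}{\alpha}\,\Gamma\Big(\frac{n+1}\alpha\Big).$$
Since $\alpha<1$, its Taylor series at $0$ has radius of convergence zero.

Suppose that $\mu$ is FID. Then
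$$k(v)=e^{-i\pi\rho}K_\mu(e^{-i\pi\rho}v)$$
is holomorphic near the positive axis. By (10), (F1) and continuity, $k(g(x))=x$ for $x\ge0$. Differentiating at $0$ shows that $k'(g(0))\ne0$. So $g$ agrees on some interval $[0,\varepsilon)$ with the holomorphic local inverse of $k$. Its Taylor series at $0$ then has positive radius of convergence, a contradiction.

Thus condition 1 implies condition 3. Section 4 showed that 3 implies 2, and 2 implies 1 for every law. The theorem is proved. ∎
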